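\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{float}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\newcommand{\B}{\mathcal{B}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ent}[3]{\langle #1\,|\,#2\,|\,#3\rangle}
\newcommand{\coef}[4]{\left\lceil\begin{array}{cc}#1&#2\\#3&#4\end{array}\right\rceil}

\begin{document}

\title{A direct proof of the bubble expansion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hajij's expansion of the bubble skein element. Each coefficient of the expansion is read off from a single matrix entry of the bubble, and this entry is a $q$-Vandermonde sum. No recursion for the bubble or for its coefficients is needed, and the same entries show that the terms of the expansion are linearly independent.
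\end{abstract}

\maketitle

\section{Introduction}

In \cite{Hajij1} Hajij introduced the bubble skein element, which consists of two Jones-Wenzl idempotents joined by two bundles of parallel arcs, and expanded it with explicit coefficients. He used the expansion to evaluate the theta graph and to compute tails of colored Jones polynomials \cite{Hajij1,Hajij2}. Yuasa \cite{Yuasa} later rewrote the coefficients in terms of quantum binomials and gave an analogue for $A_2$ webs.

Hajij's proof, the only one we know in the literature, is recursive. It first expands a bubble with one lower arc, by Wenzl's relation and induction on the number of upper arcs. This gives a recursion for the general bubble, which is iterated. A basis theorem then turns it into a recursion in five indices for the coefficients. Finally, the closed formula has to be supplied and checked against this last recursion.

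Here we compute the coefficients directly. A skein element in a rectangle defines a matrix whose rows and columns are words in $0$ and $1$. The boundary points of the bubble form four clusters, one at each corner, and our observation is that one should \emph{label two diagonally opposite clusters entirely by zeros}. Such a matrix entry vanishes on all but one of the terms of the expansion, and on the bubble it is a $q$-Vandermonde sum. Dividing one value by the other gives the coefficient. Apart from the standard basis of the skein module of a disk, we quote only the defining properties of the Jones-Wenzl idempotent and the fact that $q$-binomial coefficients count inversions.

\subsection{Plan of the paper}
Section \ref{skein} fixes the notation and describes the matrix of a skein element. Section \ref{results} states the formula. In Section \ref{entry} we compute the two matrix entries, and in Section \ref{expansion} we deduce the formula from them. Section \ref{applications} recovers the value of the theta graph.

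\subsection{Acknowledgements}
The tools in Section \ref{skein} are known. The matrices are those of the usual action of Temperley-Lieb diagrams on tensor powers of a two-dimensional space. Lemma \ref{JW} is found, in various normalizations, in the work of Frenkel and Khovanov \cite{FK} and in \cite{BW,FSS}; we include its short proof. The closest precedent for our method is the computation of $3j$-symbols by Frenkel, Stroppel and Sussan \cite{FSS}, who sum over the labels of nested arcs as we do in Lemma \ref{bubbleentry}. What we add is the choice of entries that isolates the coefficients of the bubble, and the resulting proof.

\section{Skein theory}\label{skein}

We work over $\mathbb{Q}(A)$ and put $a=A^2$ and $q=A^4$. Write
\[
\Delta_r=(-1)^r\,\frac{a^{r+1}-a^{-r-1}}{a-a^{-1}},\qquad
(q;q)_r=\prod_{h=1}^{r}(1-q^h),\qquad
\qb{N}{r}=\frac{(q;q)_N}{(q;q)_r\,(q;q)_{N-r}}.
\]
The Kauffman bracket skein module of a rectangle with marked points on its top and bottom edges has the crossingless matchings of these points as a basis. The product $XY$ places $X$ above $Y$, each closed loop being replaced by the factor $-a-a^{-1}$, and $X\otimes Y$ places $X$ to the left of $Y$. We write $1_r$ for $r$ vertical strands, $\cap_r$ for $r$ nested caps, and $\cup_r$ for $r$ nested cups.

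With $N$ points on each of the two edges we get the Temperley-Lieb algebra $TL_N$. The \emph{Jones-Wenzl idempotent} $f^{(N)}\in TL_N$ is the unique element with the following properties; see \cite{Wenzl} or \cite[Lemma 13.2]{Lickorish}.
\begin{itemize}
\item[(J1)] The coefficient of $1_N$ in $f^{(N)}$ is $1$.
\item[(J2)] Attaching a cap to two adjacent top points of $f^{(N)}$, or a cup to two adjacent bottom points, gives zero.
\end{itemize}
Every matching in $TL_N$ other than $1_N$ joins two adjacent top points and also two adjacent bottom points. So (J1) and (J2) show that $f^{(N)}$ absorbs any Jones-Wenzl idempotent attached to consecutive strands above or below it.

\subsection{Words}
For a word $x$ in the letters $0,1$, let $|x|$ be the number of ones, and let $\inv x$ be the number of pairs consisting of a $1$ and a later $0$. MacMahon's formula \cite[Proposition 1.7.1]{Stanley} states that
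\begin{equation}\label{macmahon}
\sum_{x\in\{0,1\}^N,\ |x|=r}q^{\inv x}=\qb{N}{r}.
\end{equation}
Cut a word with $p$ ones and $b+c+1$ zeros at its $(b+1)$st zero. If $t$ ones lie to the left of the cut, they form $(c+1)t$ inversions with the last $c+1$ zeros. Thus \eqref{macmahon} gives the $q$-Vandermonde identity
\begin{equation}\label{vandermonde}
\sum_{s+t=p}q^{(c+1)t}\qb{b+t}{t}\qb{c+s}{s}=\qb{b+c+p+1}{p}.
\end{equation}
Here and below $s,t\geq0$.

\subsection{The matrix of a skein element}
Cut a crossingless diagram $X$ at its local maxima (caps) and local minima (cups). A \emph{state} labels each piece by $0$ or $1$ so that the two legs of every cap and of every cup have different labels. The weight of a state is the product of the following factors, the legs being read from left to right:
\begin{equation}\label{weights}
\begin{array}{c|cc}
 & 01 & 10\\ \hline
\text{cap} & -a & 1\\
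\text{cup} & 1 & -a^{-1}
\end{array}
\end{equation}
Let $\ent{x}{X}{y}$ be the total weight of the states that read $x$ along the top edge and $y$ along the bottom edge. The cap and the cup of a zigzag lie in different columns of \eqref{weights}, so their factors cancel, and the total weight is invariant under planar isotopy. A circle contributes $-a-a^{-1}$. Hence, by linearity, every skein element $X$ has a well-defined matrix $\ent{x}{X}{y}$. By construction, $XY$ and $X\otimes Y$ correspond to the product and the tensor product of matrices.

\begin{lemma}\label{JW}
For words $x,y$ of length $N$,
\[
\ent{x}{f^{(N)}}{y}=
\begin{cases}
a^{\inv x+\inv y}\big/\qb{N}{r}&\text{if }|x|=|y|=r,\\[2pt]
0&\text{if }|x|\neq|y|.
\end{cases}
\]
\end{lemma}

\begin{proof}
A matching in $TL_N$ has as many arcs with both ends on top as arcs with both ends at the bottom, and each such arc has exactly one end labeled $1$. This settles the case $|x|\ne|y|$.

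By (J2) and \eqref{weights}, changing a subword $01$ of $x$ or of $y$ into $10$ multiplies the entry by $a$. So for $|x|=|y|=r$ the entry is $\gamma\,a^{\inv x+\inv y}$, with $\gamma$ independent of $x$ and $y$. By \eqref{weights} again, a cap on two adjacent positions kills the column vector $\psi=\sum_{|y|=r}a^{\inv y}\,y$. Hence every matching other than $1_N$ kills $\psi$, and (J1) gives $f^{(N)}\psi=\psi$. By \eqref{macmahon} this says that $\gamma\qb{N}{r}=1$.
\end{proof}

\section{Main results}\label{results}

Fix integers $m,n,m',n',k,l\geq0$ with $m+k=m'+l$ and $n+k=n'+l$. The \emph{bubble skein element} is
\[
\B=\B^{m,n}_{m',n'}(k,l)=(1_m\otimes\cap_k\otimes1_n)\,\big(f^{(m+k)}\otimes f^{(n+k)}\big)\,(1_{m'}\otimes\cup_l\otimes1_{n'}).
\]
By absorption, it is unchanged when idempotents are placed on its four clusters of boundary points:
\begin{equation}\label{absorb}
\B=\big(f^{(m)}\otimes f^{(n)}\big)\,\B\,\big(f^{(m')}\otimes f^{(n')}\big).
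\end{equation}
Let $I$ be the set of integers $i$ with $\max(0,l-k)\leq i\leq\min(m,n)$. For $i\in I$ we always write $j=k-l+i$, so that
\begin{equation}\label{relations}
m-i=m'-j,\qquad n-i=n'-j,\qquad l-i=k-j.
\end{equation}
The terms of the expansion are the elements
\[
D_i=\big(f^{(m)}\otimes f^{(n)}\big)\,\big(1_{m-i}\otimes({\cup_i}\,{\cap_j})\otimes1_{n-i}\big)\,\big(f^{(m')}\otimes f^{(n')}\big),\qquad i\in I.
\]

\begin{figure}[H]
\centering
\begin{tikzpicture}[thick,every node/.style={font=\small}]
\draw (-1.25,-1.5) node[below]{$m'$} -- (-1.25,1.5) node[above]{$m$};
\draw (1.25,-1.5) node[below]{$n'$} -- (1.25,1.5) node[above]{$n$};
\draw (-0.55,0.12) arc (180:0:0.55);
\draw (-0.55,-0.12) arc (180:360:0.55);
\draw[fill=white] (-1.5,-0.12) rectangle (-0.3,0.12);
\draw[fill=white] (0.3,-0.12) rectangle (1.5,0.12);
\node at (0,0.95) {$k$};
\node at (0,-0.95) {$l$};
\begin{scope}[xshift=6.5cm]
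\draw (-1.25,-0.9) -- node[left]{$m-i$} (-1.25,0.9);
\draw (1.25,-0.9) -- node[right]{$n-i$} (1.25,0.9);
\draw (-0.55,0.9) arc (180:360:0.55);
\draw (-0.55,-0.9) arc (180:0:0.55);
\draw (-0.9,1.1) -- (-0.9,1.5) node[above]{$m$};
\draw (0.9,1.1) -- (0.9,1.5) node[above]{$n$};
\draw (-0.9,-1.1) -- (-0.9,-1.5) node[below]{$m'$};
\draw (0.9,-1.1) -- (0.9,-1.5) node[below]{$n'$};
\draw[fill=white] (-1.5,0.9) rectangle (-0.3,1.14);
\draw[fill=white] (0.3,0.9) rectangle (1.5,1.14);
\draw[fill=white] (-1.5,-1.14) rectangle (-0.3,-0.9);
\draw[fill=white] (0.3,-1.14) rectangle (1.5,-0.9);
\node at (0,0.62) {$i$};
\node at (0,-0.64) {$j$};
\end{scope}
\end{tikzpicture}
\caption{The elements $\B$ (left) and $D_i$ (right). Boxes are Jones-Wenzl idempotents, and labels count parallel strands.}
\end{figure}

\begin{theorem}[The bubble expansion formula, Hajij \cite{Hajij1}]\label{main}
The elements $D_i$ are linearly independent. If $k\geq l$, then
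\[
\B^{m,n}_{m',n'}(k,l)=\sum_{i=0}^{\min(m,n,l)}\coef{m}{n}{k}{l}_i D_i,
\]
where
\[
\coef{m}{n}{k}{l}_i=(-A^2)^{i(i-l)}\qb{l}{i}\,
\frac{\displaystyle\prod_{r=0}^{l-i-1}\Delta_{k-r-1}\prod_{r=0}^{i-1}\Delta_{m-r-1}\Delta_{n-r-1}}
{\displaystyle\prod_{r=0}^{l-1}\Delta_{m+k-r-1}\Delta_{n+k-r-1}}
\prod_{r=0}^{l-i-1}\Delta_{m+n+k-i-r}.
\]
\end{theorem}

Our computation covers the case $l\geq k$ at the same time; see Theorem \ref{binomial} and Remark \ref{othercase}.

\section{A matrix entry of the bubble skein element}\label{entry}

For $i\in I$ and a skein element $X$ with the same boundary points as $\B$, define
\[
\phi_i(X)=\ent{0^m\;1^i0^{n-i}}{X}{0^{m-i}1^j\;0^{n'}},
\]
where exponents denote repeated letters. The upper left and lower right clusters carry only zeros.

\begin{lemma}\label{diagonal}
Let $h,i\in I$. Then $\phi_i(D_h)=0$ if $h\neq i$, and
\[
\phi_i(D_i)=\frac{q^{i(n-i)}}{\qb{n}{i}\qb{m'}{j}}.
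\]
\end{lemma}

\begin{proof}
By Lemma \ref{JW}, the upper left and lower right idempotents of $D_h$ must have only zeros on their inner sides too, and then each contributes $1$. Every inner arc of $D_h$ ends on one of these two idempotents, so all labels are determined. The vertical strands carry $0$, the cups read $01$, and the caps read $10$. All of these have weight $1$, so only the other two idempotents remain:
\[
\phi_i(D_h)=\ent{1^i0^{n-i}}{f^{(n)}}{1^h0^{n-h}}\;\ent{0^{m-h}1^{k-l+h}}{f^{(m')}}{0^{m-i}1^j}.
\]
Now apply Lemma \ref{JW}.
\end{proof}

\begin{lemma}\label{bubbleentry}
Let $i\in I$. Then $\phi_i(\B)=0$ if $i>l$, and otherwise
\[
\phi_i(\B)=(-a)^{i-l}q^{in'}\,\frac{\qb{m+n+k-i+1}{l-i}}{\qb{m+k}{k}\qb{n+k}{l}}.
\]
\end{lemma}

\begin{proof}
Let $u$ be the word on the left legs of the $k$ caps, and suppose it has $t$ zeros. Let $v$ be the word on the left legs of the $l$ cups, and suppose it has $s$ ones. The right legs carry $u^*$ and $v^*$, where $*$ reverses a word and exchanges $0$ with $1$; this operation preserves $\inv$. By \eqref{weights} the caps and cups together have weight $(-a)^{t-s}$, so
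\[
\phi_i(\B)=\sum_{u,v}(-a)^{t-s}\,
\ent{0^mu}{f^{(m+k)}}{0^{m-i}1^jv}\;
\ent{u^*1^i0^{n-i}}{f^{(n+k)}}{v^*0^{n'}}.
\]
Counting ones, the first entry vanishes unless $k-t=j+s$, and the second unless $t+i=l-s$. Both conditions say that $s+t=l-i$. In particular $\phi_i(\B)=0$ if $i>l$.

When $s+t=l-i$, the word $v$ has $t+i$ zeros. The four words in the two entries then have, in order,
\[
\inv u,\qquad \inv v+j(t+i),\qquad \inv u+(n-i)(t+i),\qquad \inv v+n'(t+i)
\]
inversions. Since $j+n-i=n'$, these add up to $2\big(\inv u+\inv v+n'(t+i)\big)$. Also $(-a)^{t-s}=(-a)^{i-l}q^t$. Every pair $s,t\geq 0$ with $s+t=l-i=k-j$ occurs, since it satisfies $s\leq l$ and $t\leq k$. Applying Lemma \ref{JW}, and summing over $u$ and $v$ by \eqref{macmahon}, we get
\begin{align*}
\phi_i(\B)
&=(-a)^{i-l}q^{in'}\sum_{s+t=l-i}q^{(n'+1)t}\,
\frac{\qb{k}{t}}{\qb{m+k}{k-t}}\cdot\frac{\qb{l}{s}}{\qb{n'+l}{l-s}}\\
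&=(-a)^{i-l}q^{in'}\sum_{s+t=l-i}q^{(n'+1)t}\,
\frac{\qb{m+t}{t}}{\qb{m+k}{k}}\cdot\frac{\qb{n'+s}{s}}{\qb{n'+l}{l}}.
\end{align*}
In both lines the first fraction equals $(q;q)_k(q;q)_{m+t}\big/\big((q;q)_t(q;q)_{m+k}\big)$, and the second is the same expression with $l,n',s$ in place of $k,m,t$. The lemma now follows from \eqref{vandermonde} and $n'+l=n+k$.
\end{proof}

\section{The bubble expansion formula}\label{expansion}

\begin{theorem}\label{binomial}
The elements $D_i$ are linearly independent, and $\B=\sum_{i\in I,\ i\leq l}c_iD_i$, where
\begin{equation}\label{ci}
c_i=(-a)^{i-l}q^{ij}\,\frac{\qb{n}{i}\qb{m'}{j}\qb{m+n+k-i+1}{l-i}}{\qb{m+k}{k}\qb{n+k}{l}}.
\end{equation}
\end{theorem}

\begin{proof}
Linear independence is immediate from Lemma \ref{diagonal}.

Expand the middle factor on the right of \eqref{absorb} into crossingless matchings. A matching that joins two points of one cluster also joins two adjacent points of that cluster, so it contributes zero by (J2). In any other matching, each arc runs along one of the four sides or along one of the two diagonals. An arc along a side has one end in each pair of opposite clusters. The two pairs have equally many points, as $m+n'=n+m'$, so the two diagonals carry equally many arcs. Since arcs do not cross, they carry none. If the matching has $i$ arcs along the top, it is therefore the one in the definition of $D_i$.

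Hence $\B=\sum_{i\in I}c_iD_i$ for some scalars $c_i$. Lemma \ref{diagonal} gives $c_i=\phi_i(\B)/\phi_i(D_i)$. By Lemma \ref{bubbleentry} this is zero for $i>l$, and for $i\leq l$ it is \eqref{ci}, because $in'-i(n-i)=ij$.
\end{proof}

It remains to change notation.

\begin{proof}[Proof of Theorem \ref{main}]
For $k\geq l$ the sum in Theorem \ref{binomial} runs over $0\leq i\leq\min(m,n,l)$. Put $P_r=\Delta_0\Delta_1\cdots\Delta_{r-1}$, with $P_0=1$. From $\Delta_{r-1}=(-a)^{1-r}(1-q^r)/(1-q)$ we get
\begin{equation}\label{convert}
\qb{b+c}{b}=(-a)^{bc}\,\frac{P_{b+c}}{P_bP_c}.
\end{equation}
Substitute this for the five binomials in \eqref{ci}. The total exponent of $-a$ is
\begin{multline*}
(i-l)+2ij+i(n-i)+j(m-i)+(l-i)(m+n'+1)-mk-n'l\\
=m(j+l-i-k)+i(j+n-i-n'),
\end{multline*}
which is zero by \eqref{relations}. Therefore
\begin{equation}\label{factorials}
c_i=\frac{P_l}{P_iP_{l-i}}\cdot\frac{P_k}{P_j}\cdot\frac{P_mP_n}{P_{m-i}P_{n-i}}\cdot
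\frac{P_{m'}P_{n'}}{P_{m+k}P_{n+k}}\cdot\frac{P_{m+n+k-i+1}}{P_{m+n+k-l+1}}.
\end{equation}
By \eqref{convert} the first factor is $(-A^2)^{i(i-l)}\qb{l}{i}$. The second and third are the two products in the numerator in Theorem \ref{main}, the fourth is the reciprocal of the denominator, and the fifth is the final product.
\end{proof}

\begin{remark}\label{othercase}
The derivation of \eqref{factorials} does not use $k\geq l$. By \eqref{relations}, its right side is unchanged by the exchange $(m,n,k,i)\leftrightarrow(n',m',l,j)$. So for $l\geq k$ we obtain the companion expansion
\[
\B^{m,n}_{m',n'}(k,l)=\sum_{j=0}^{\min(m',n',k)}\coef{n'}{m'}{l}{k}_j D_{l-k+j}.
\]
\end{remark}

\section{Applications}\label{applications}

The applications in \cite{Hajij1,Hajij2} go through unchanged. We recall the first one, following \cite{Hajij1}. The theta graph $\Lambda(m,n,k)$ is the closure of $f^{(m+n)}\B^{m,n}_{m,n}(k,k)$. By (J2) we have $f^{(m+n)}D_i=0$ for $i>0$, while $f^{(m+n)}D_0=f^{(m+n)}$ has closure $\Delta_{m+n}$ \cite[Lemma 13.2]{Lickorish}. Thus \eqref{factorials} gives the well-known evaluation
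\[
\Lambda(m,n,k)=c_0\,\Delta_{m+n}=\frac{P_m\,P_n\,P_k\,P_{m+n+k+1}}{P_{m+n}\,P_{m+k}\,P_{n+k}}.
\]

\end{document}
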